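# The critical window for the birth of the tiny giant in scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond percolation on a simple scale-free random graph with degree exponent $\tau\in(2,3)$ has a threshold $p_c\asymp n^{-(3-\tau)/2}$, across which the largest component jumps by a power of $n$. We determine the largest components throughout the regime $p\sim p_c$. The giant is born in a second critical window of relative width $(\log n)^{-3}$, at relative distance of order $(\log n)^{-2}$ above $p_c$. The scaling limit there is obtained by merging the clusters of the critical Durrett–Kesten graph along the excursions of an Aldous–Limic process. Above the window the giant obeys a sharp law of large numbers with an essential singularity. The results hold for the three standard rank-one models and for the uniform simple graph with power-law degrees.

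## 1. Introduction

### 1.1 Models

Fix $\tau\in(2,3)$ and $c_F>0$. Put $\alpha=1/(\tau-1)$ and $w_i=c_F(n/i)^\alpha$. We consider four random graphs on $[n]$.

In the three rank-one models, $\ell_n=\sum_i w_i$, and the edges $ij$ are present independently with probability $\phi(w_iw_j/\ell_n)$. The table gives $\phi$ and $\Phi(z)=\int_0^\infty\phi(u^{-\alpha})u^{z-1}du$.

| Model | $\phi(x)$ | $\Phi(z)$ |
|---|---|---|
| Norros–Reittu | $1-e^{-x}$ | $\Gamma(1-z/\alpha)/z$ |
| Chung–Lu | $\min(x,1)$ | $1/z+1/(\alpha-z)$ |
| Generalized random graph | $x/(1+x)$ | $\pi/(\alpha\sin(\pi z/\alpha))$ |

The fourth model is the uniform simple graph with degrees $d_i=\lfloor w_i\rfloor$. Here $c_F\ge1$, and $d_1$ is lowered by one if parity requires it. For this model we set $\ell_n=\sum_i d_i$ and $\phi(x)=x/(1+x)$.

Retain each edge independently with probability $p=p_n$. Let $|\mathcal C_1|\ge|\mathcal C_2|\ge\cdots$ be the resulting component sizes.

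### 1.2 Previous results

Bhamidi, Dhara and van der Hofstad [6] studied $p=\lambda n^{-(3-\tau)/2}$ with $\lambda$ fixed. Below a critical value $\lambda_c$, the largest components of the rank-one models have order $pw_1$, and their scaling limit is given by an infinite graph of Durrett–Kesten type [10]. Above $\lambda_c$, the Norros–Reittu model has a "tiny giant" of order $\sqrt n\gg pw_1$. The case $\lambda\to\infty$ is treated in [8], and the configuration multigraph, which behaves differently, in [9].

Two of the problems left open in [6] are the following.

1. When $\lambda\to\lambda_c$, is barely supercritical behaviour observed, "or does a second type of critical behavior emerge?"
2. Does the transition occur in the same way in uniform graphs with given degrees? This universality is still described as a conjecture in [14].

The closest results concern growing random graphs, whose transition has infinite order [7]. For these, Jorritsma, Maillard and Mörters [12] found the order of the largest component in a window of width $(\log n)^{-2}$. They anticipate a secondary window of unknown width at its upper end, and conjecture a sharp law of large numbers beyond it. We prove statements of both kinds for the four models above.

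### 1.3 Results

Put $m=(\log\Phi)'(\frac12)$ and $\sigma^2=(\log\Phi)''(\frac12)$, and define
$$N=e^{m/2}\Big(\frac{w_1^2}{\ell_n}\Big)^{1/(2\alpha)}\asymp n^{(3-\tau)/2},\qquad p_c=\frac{e^{m/2}}{\Phi(\frac12)N}.$$
Write $p/p_c=\theta=1+\varepsilon$ and
$$t_n=\log N-\frac{\pi\sigma}{\sqrt{8\varepsilon}},$$
with $t_n=-\infty$ if $\varepsilon\le0$. Thus $t_n\to t\in\mathbb R$ means
$$\frac p{p_c}=1+\frac{\pi^2\sigma^2}{8\log^2N}+\frac{\pi^2\sigma^2(t+o(1))}{4\log^3N}.$$

To describe the limits, let
$$\kappa(u)=\frac{e^{m/2}\phi((e^mu)^{-\alpha})}{\Phi(\frac12)},\qquad \Lambda(u,v)=\int_0^\infty\kappa(uy)\kappa(vy)\,dy.$$
Let $\mathcal G_\vartheta$ be the graph on $\mathbb N$ with independent edges of probability $1-e^{-\vartheta^2\Lambda(i,j)}$. Then $\mathcal G=\mathcal G_1$ is a critical Durrett–Kesten graph. The *weight* of a set $B$ is $W(B)=\sum_{i\in B}i^{-\alpha}$. Let $X^{\rm DK}(\vartheta)$ be the ranked weights of the clusters of $\mathcal G_\vartheta$.

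For the clusters $C$ of $\mathcal G$, define
$$Z_r(C)=\frac{\sigma^2}r\sum_{j\in C,\ j\le e^r}j^{-1/2},\qquad Z(C)=\lim_{r\to\infty}Z_r(C),$$
$$\Sigma_K=\sum_{C\cap[K]\ne\emptyset}Z(C)^2,\qquad \Xi=\lim_{K\to\infty}(\Sigma_K-\mathbb E\Sigma_K).$$
Given $\mathcal G$, take independent exponential clocks $E_C$ of rates $Z(C)$, and set
$$Y^t(s)=(\sigma^2t+\Xi)s+\sum_CZ(C)\big(\mathbf 1\{E_C\le s\}-Z(C)s\big).$$
This is a process of the form that encodes the eternal multiplicative coalescents of Aldous and Limic [2], here with random parameters. Let $\Pi_t$ be the partition of $\mathbb N$ obtained by merging clusters with $E_C<E_{C'}$ whenever
$$\inf_{[E_C,E_{C'}]}Y^t>\inf_{[0,E_C]}Y^t.\tag{1.1}$$
Let $X(t)$ be the ranked weights of its blocks.

**Theorem 1 (the limit).**

(i) For the cluster of each vertex, the limit $Z$ exists in $L^1$. The limit $\Xi$ exists in $L^2$. Almost surely all $Z(C)$ are positive, $\sum_CZ(C)^3<\infty$ and $\sum_CZ(C)^2=\infty$.

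(ii) The sequence $X(t)$ is a.s. well defined with finite entries. Its first entry is non-constant, strictly increasing in $t$, and tends to infinity as $t\to\infty$. As $t\to-\infty$, $X(t)\to X^{\rm DK}(1)$ in law.

**Theorem 2 (the phase transition).** There are constants $t_*\in\mathbb R$ and $\zeta\in(0,\infty)$, depending only on $\tau$ and $\phi$, such that the following hold in all four models. Convergence in law is in $\ell^\infty$.

(a) *Below the window.* If $\theta\to\vartheta\in(0,1]$ and $t_n\to-\infty$, then $(|\mathcal C_j|/(pw_1))_{j\ge1}\to X^{\rm DK}(\vartheta)$ in law.

(b) *In the window.* If $t_n\to t\in\mathbb R$, then $(|\mathcal C_j|/(pw_1))_{j\ge1}\to X(t+t_*)$ in law.

(c) *Above the window.* If $\varepsilon\to0$ and $t_n\to\infty$, then $|\mathcal C_2|/|\mathcal C_1|\to0$ in probability, and
$$|\mathcal C_1|=(\zeta+o_{\mathbb P}(1))\sqrt{\ell_n}\,\exp\Big(-\frac{\tau-2}{\tau-1}\cdot\frac{\pi\sigma}{\sqrt{8\varepsilon}}\Big).$$

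Up to subsequences, this covers every $p\sim p_c$. We do not prove a law of large numbers for fixed $\theta>1$. There, (c) and monotonicity show that $|\mathcal C_1|$ has order at least $\sqrt n$.

**The critical constant.** For the Norros–Reittu model, with $\mu=\lim\ell_n/n$, Theorem 2 gives
$$\lambda_c=\frac{(\mu/c_F^2)^{(\tau-1)/2}}{2\,\Gamma((3-\tau)/2)}.$$
This corrects the value in the July 2021 arXiv version of [6]. That value is computed from an upper bound on $\Lambda(i,j)$ which is sharp only as $j/i\to\infty$.

**Method.** We remove a rank-one part from the edge probabilities. The remaining graph has a spectral gap even inside the window, and restoring the removed edges is exactly a multiplicative coalescence of its clusters. Merging subcritical clusters in this way is in the spirit of [5]. The $(\log n)^{-2}$ shift is the principal eigenvalue of a killed random walk, as in [12]. The mass $Z$ is analogous to a derivative martingale limit, and the scale $(\log n)^3$ also appears for branching Brownian motion with absorption [3].

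## 2. A reference graph

We write $\lesssim$ for inequality up to a constant and "whp" for "with probability tending to one". For a vector $a$ and a set $B$, we write $a(B)=\sum_{v\in B}a(v)$.

Put $\gamma=\alpha-\frac12\in(0,\frac12)$, $x_v=\log(v/N)$ and $k(s)=e^{s/2}\kappa(e^s)$. By the choice of $m$, $k$ is the density of a random variable $\xi$ with mean $0$ and variance $\sigma^2$. The function $\kappa$ is continuous and non-increasing, and
$$k(s)\asymp\min(e^{s/2},e^{-\gamma s}),\qquad |k'|\lesssim k,\qquad k(s)k(s')\lesssim k(s+s').\tag{2.1}$$
Define the matrix, diagonal included,
$$P_{uv}=p\,\phi(w_uw_v/\ell_n)=\frac\theta N\kappa\Big(\frac{uv}{N^2}\Big)=\frac{\theta\,k(x_u+x_v)}{\sqrt{uv}}.$$
Let $\beta(v)=c_0v^{-1/2}k(x_v)$ and $Q=P-\beta\beta^{\mathsf T}$. By (2.1) we can fix $c_0>0$ so small that $Q\ge P/2$ entrywise.

Let $H$ have independent edges with probabilities $Q_{uv}$. The *reference graph* $G$ is obtained from $H$ by adding each edge $uv$ independently with probability $1-e^{-\beta(u)\beta(v)}$. Its edge probabilities are $(1+O(1/N))P_{uv}$. We speak of *clusters* of $H$ and *components* of $G$.

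Until Section 7 we use only that $N\to\infty$ and $n/N^2\to\infty$.

**Proposition 3.** Let $T=1$ in cases (a) and (b), and $T=\lfloor e^{t_n}\rfloor$ in case (c). The ranked weights of the components of $G$, divided by $T^{1-\alpha}$, converge in law in $\ell^\infty$ to $X^{\rm DK}(\vartheta)$, $X(t+t_*)$ and $(\zeta_0,0,0,\dots)$ respectively, where $\zeta_0>0$ is a constant. In (a) and (b), the partition induced on each finite set of vertices also converges. In all cases, with $W_R(v)=v^{-\alpha}\mathbf 1\{v>RT\}$ and any $\delta>0$,
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\max_{\text{components }\mathcal K}W_R(\mathcal K)>\delta T^{1-\alpha}\Big)=0.\tag{2.2}$$

Let $A>0$, to be chosen in Lemma 5, and put $b=\sqrt A\,\beta$. Given $H$, distinct clusters $C,C'$ are joined independently with probability $1-e^{-b(C)b(C')/A}$. We use three facts about this model.

**Queue representation** (see [13]). Give each vertex an independent exponential clock of rate $b(v)$. Let $E_C$ be the first ring in $C$, and put
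$$M_s=\bigcup_{C:E_C\le s}C,\qquad Y_n(s)=b(M_s)-As.$$
View $C$ as a customer who arrives at time $E_C$ and needs service time $b(C)/A$. During that service, each cluster $C'$ that has not yet arrived does so independently with probability $1-e^{-b(C)b(C')/A}$. The busy periods therefore have the law of the components of $G$. Two clusters share a busy period exactly when (1.1) holds for $Y_n$.

**Chain bound.** Let $\mathcal F$ be a family of clusters with $\operatorname{gap}(\mathcal F):=A-\sum_{C\in\mathcal F}b(C)^2>0$. Summing a geometric series gives, for $C\ne C'$,
$$\mathbb P(C,C'\text{ are joined through clusters of }\mathcal F\mid H)\le\frac{b(C)b(C')}{\operatorname{gap}(\mathcal F)}.\tag{2.3}$$

**Maximal inequality.** For independent exponential variables $E_j$ of rates $a_j$, symmetrization and Doob's inequality give
$$\mathbb E\sup_{s\le s_0}\Big|\sum_ja_j\big(\mathbf 1\{E_j\le s\}-\mathbb P(E_j\le s)\big)\Big|^2\le16s_0\sum_ja_j^3.\tag{2.4}$$
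Replacing $\mathbb P(E_j\le s)$ by $a_js$ changes the sum by at most $s^2\sum_ja_j^3$.

## 3. Linear estimates

In this section $T=T_n\ge1$ is any integer such that
$$D:=\log(N/T)\to\infty,\qquad|t_n-\log T|\le\sqrt D.\tag{3.1}$$
In particular $\varepsilon\sim\pi^2\sigma^2/(8D^2)$. Let $V=\{T,\dots,n\}$ and $V^c=[n]\setminus V$. The kernel sends position $x$ to a position near $-x$, so deleting $V^c$ effectively confines paths to $[-D,D]$.

Put $y_v=D-|x_v|$ and $\lambda_v=1+(y_v)_+$, and define
$$\nu(v)=\frac{e^{-\gamma|y_v|}}{\sqrt v},\qquad\chi(v)=\sqrt{\frac{\lambda_v}v},\qquad h(v)=\frac{\log(ev/T)}{\sqrt v},\qquad\|a\|_*=\sum_{v\in V}\chi(v)|a(v)|.$$
On $V$ we have $\sqrt T\,h^2\lesssim\nu\le\chi\le\lambda_vv^{-1/2}\le h$. Also
$$\sum_{v}\lambda_vv^{-1/2}\nu(v)\lesssim1,\qquad\sum_{v\in V}h(v)^3\lesssim T^{-1/2},\qquad P\mathbf 1_{V^c}\lesssim\sqrt T\,\nu.\tag{3.2}$$
The last bound follows from $\int_0^z\kappa\lesssim\min(z,z^{1-\alpha})$ with $z=e^{x_v-D}$.

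For a function $F$ on $\mathbb R$, put $F^\circ(v)=v^{-1/2}F(x_v)$. If $F$ has bounded variation and vanishes outside $[-D,D+1]$, then
$$\big|PF^\circ(v)-\theta v^{-1/2}\mathbb EF(\xi-x_v)\big|\lesssim\nu(v)\int e^{-(z+D)/2}\big(|F(z)|\,dz+|dF(z)|\big).\tag{3.3}$$
Indeed, the sum $\sum_jk(x_v+x_j)F(x_j)/j$ differs from the corresponding integral by at most the total variation of the summand. Then use $|k'|\lesssim k$ and $k(x_v+z)\lesssim e^{-\gamma|y_v|}e^{\gamma(z+D)}$ for $z\ge-D$.

**Lemma 4 (Green function).** The restriction $Q_V$ has norm at most $1-c/D^2$ for some $c>0$. The matrix $g=(I-Q_V)^{-1}$ satisfies
$$0\le g(u,v)-\mathbf 1\{u=v\}\lesssim\chi(u)\chi(v).$$
Hence $|ga|\lesssim|a|+\|a\|_*\chi$ for every vector $a$ on $V$.

*Proof.* By monotonicity, $\kappa(vj/N^2)j^{-1/2}$ is at most the integral of $\kappa(vu/N^2)u^{-1/2}$ over $u\in[\max(j-1,\frac14),j]$. Therefore
$$\varpi_v:=\sum_{j\in V}\frac{k(x_v+x_j)}j\le\mathbb P(\xi\ge x_v-D-\log4).\tag{3.4}$$
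So $\varpi_v\le1$ always, and $1-\varpi_v\gtrsim1$ when $x_v\ge D-1$. Schur's test, applied with $T=1$, gives $\|P\|\le\theta$.

*The gap.* Let $\omega_0=0.6\pi/D$ and
$$F(x)=\cos\big(\omega_0(\min(|x|,1.1D)-D/2)\big).$$
This function is even, bounded below by a positive constant, and $O(1/D)$-Lipschitz. So $u^{-1/2}F(\log(u/N))$ decreases in $u$, and $P_VF^\circ(v)\le\theta v^{-1/2}\mathbb EF(\xi-x_v)$.

For $|x|\le D$, Taylor expansion gives
$$\mathbb EF(\xi-x)\le\big(1-\tfrac12\sigma^2\omega_0^2+O(D^{-3})\big)F(x)+O(k(x)/D).$$
The last term comes from the kink at $0$, since the expected overshoot of $x-\xi$ across $0$ is $O(k(x))$. In $Q_VF^\circ$ it is outweighed by the subtracted term $\beta\langle\beta,F^\circ\mathbf 1_V\rangle\gtrsim\beta$. As $\frac12\sigma^2\omega_0^2\sim1.44\,\varepsilon$, we get $Q_VF^\circ(v)\le(1-c/D^2)F^\circ(v)$ for $|x_v|\le D$. For $x_v>D$ the same bound follows from $P_VF^\circ(v)\le\theta(\varpi_v+O(1/D))F^\circ(v)$. Schur's test gives the norm bound.

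*The pointwise bound.* For $f$ on $V$, put
$$\mathcal E(f)=\langle f,(I-P/\theta)f\rangle=\frac12\sum_{u,v}\frac{k(x_u+x_v)}{uv}\big(\sqrt uf(u)-\sqrt vf(v)\big)^2+\sum_v(1-\varpi_v)f(v)^2.$$
By the gap,
$$\mathcal E(f)\le\langle f,(I-Q)f\rangle+\varepsilon\|f\|_2^2\lesssim\langle f,(I-Q)f\rangle.$$

Split $V$ into blocks $B_s=\{v:x_v\in[s,s+1)\}$, $s=-D,-D+1,\dots$. If $s\ge D-1$, the second sum gives $\|f\mathbf 1_{B_s}\|_2^2\lesssim\mathcal E(f)$.

Blocks with $s\le D+3$ have mass $\asymp1$ for the measure $1/v$. Let $n_s$ be the root mean square of $\sqrt vf(v)$ on $B_s$ for that measure. If $|s+s'|\le3$, the triangle inequality in $L^2(B_s\times B_{s'})$ bounds $(n_s-n_{s'})^2$ by a constant times the $B_s\times B_{s'}$ part of the first sum. Zigzagging outwards joins $B_s$ to a block beyond $D-1$ through $O(1+(D-|s|)_+)$ distinct such pairs. By Cauchy–Schwarz,
$$\|f\mathbf 1_{B_s}\|_2^2\lesssim(1+(D-|s|)_+)\,\mathcal E(f).$$
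Consequently
$$|Qf(v)|\lesssim v^{-1/2}\sum_se^{-\gamma|x_v+s|}\|f\mathbf 1_{B_s}\|_2\lesssim\chi(v)\langle f,(I-Q)f\rangle^{1/2}.$$
By duality, $(Q_VgQ_V)(v,v)\lesssim\chi(v)^2$. This matrix is positive semidefinite, so its $(u,v)$ entry is $O(\chi(u)\chi(v))$. Finally, $g=I+Q_V+Q_VgQ_V$ and $Q_{uv}\lesssim(uv)^{-1/2}$. ∎

Next we build an approximate eigenvector of $P$. Let $\hat k(\omega)=\mathbb Ee^{i\omega\xi}$ and $x_0(\omega)=\arg\hat k(\omega)/(2\omega)=O(\omega^2)$. Choose a small $\omega>0$ with $\pi/(2\omega)-x_0=D$. Put
$$\Psi(x)=\omega^{-1}\cos(\omega(x-x_0))\,\mathbf 1\{|x-x_0|\le\pi/(2\omega)\},\qquad\psi=\Psi^\circ,\qquad\eta=\theta|\hat k(\omega)|-1.$$
Then $\psi$ is supported in $V$, and $\sqrt v\,\psi(v)\lesssim\lambda_v$, with a matching lower bound when $y_v\ge1$. Moreover $\sqrt v\,\psi(v)-(y_v)_+\to0$ when $y_v$ stays bounded. Expanding $|\hat k(\omega)|=1-\sigma^2\omega^2/2+O(\omega^4)$ and comparing sums with integrals gives
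$$\eta=\frac{\pi^2\sigma^2+o(1)}{4D^3}(t_n-\log T)+O(D^{-4}),\qquad\|\psi\|_2^2\sim\frac{4D^3}{\pi^2},\qquad\|\psi\|_*\lesssim D^{5/2}.\tag{3.5}$$

**Lemma 5.** Choose $\sqrt A=\langle\beta,\psi\rangle\sim2c_0D/\pi$, so that $\langle b,\psi\rangle=A$. Then on $[n]$,
$$(I-Q)\psi=b-\eta\psi-\Delta,\qquad\text{where }\Delta:=P\psi-(1+\eta)\psi=O(\nu).\tag{3.6}$$
On $V$ we have $gb=\psi+O(\chi)\lesssim h$.

*Proof.* The untruncated cosine is an eigenfunction of $F\mapsto\mathbb EF(\xi-\cdot)$ with eigenvalue $|\hat k(\omega)|$. It is $1$-Lipschitz and vanishes at the truncation points, which are $\pm D+o(1)$. So truncation causes an error $O(e^{-\gamma|y_v|})$, and (3.3) gives (3.6). Now apply $g$, using Lemma 4 and $|\eta|\lesssim D^{-5/2}$. ∎

Suppose now that $T=1$ or $T\to\infty$. We say that a sequence of vectors $a$ *converges at the lower end* if $\sqrt T\,a(\lceil uT\rceil)$ converges for every $u>0$. It *converges at the upper end* if the same holds with $N^2/T$ in place of $T$. For example, $\psi$ converges at both ends, and $b$ tends to $0$ at both ends.

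Dominated convergence gives the following **reflection rule**. If $|a(v)|\lesssim\lambda_vv^{-1/2}$ and $a$ converges at one end to $\bar a$, then $Pa$ and $Qa$ converge at the other end to $y\mapsto\int\kappa(uy)\bar a(u)\,du$. When $T=1$, the lower-end variable in $\kappa$ is rounded up to an integer. In particular, $\Delta$ converges at both ends.

The next lemma locates the window.

**Lemma 6.** Suppose that $T=1$ or $T\to\infty$, and that $t_n-\log T\to t'\in\mathbb R$. Let $f$ satisfy $|f|\lesssim T^{-1/2}$ on $V^c$, and suppose that $q:=b+Qf-f$ satisfies $|q|\lesssim\sqrt T\,h^2$ on $V$. Then $f=\psi+O(\chi)$ on $V$. If $f$ also converges at the lower end, then
$$\langle b,f\rangle-A\to\sigma^2t'+c,$$
where, in each of the two cases for $T$, the constant $c$ is determined by the lower-end limit of $f$.

*Proof.* On $V$ we have $f=g(b-q+Q(f\mathbf 1_{V^c}))$. The last two terms in the bracket are $O(\nu)$ by (3.2), which gives the first claim.

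By (3.6) and the symmetry of $Q$,
$$\langle b,f\rangle-A=\eta\langle\psi,f\rangle-\langle\psi,q\rangle+\langle\Delta,f\rangle.$$
The first term tends to $\sigma^2t'$ by (3.5). The bound on $q$ shows that $q\to0$ at the upper end. By the reflection rule, $f=b+Qf-q$ converges at the upper end, and then $q$ converges at the lower end. The summands of the last two inner products are $O(\lambda_vv^{-1/2}\nu(v))$. So both converge by dominated convergence, to limits determined by the lower-end limit of $f$. ∎

In $H[V]$, path counting gives $\mathbb P(u\leftrightarrow v)\le g(u,v)$. We use the BK inequality: the probability that increasing events occur on disjoint edge sets is at most the product of their probabilities. It yields the tree-graph bounds [1]. For non-negative vectors, with sums over the clusters of $H[V]$,
$$\begin{gathered}\mathbb E\sum_Ca_1(C)a_2(C)\le\langle a_1,ga_2\rangle,\qquad\mathbb E\sum_C\prod_{j=1}^3a_j(C)\le\sum_w\prod_{j=1}^3ga_j(w),\\ \mathbb E\sum_Cb(C)^4\le3\langle(gb)^2,g(gb)^2\rangle.\end{gathered}\tag{3.7}$$

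## 4. The clusters of $H$ in the window

In this section $t_n\to t\in\mathbb R$ and $T=1$. Write $C_n(i)$ and $C(i)$ for the clusters of $i$ in $H$ and in $\mathcal G$. Applying (3.7) to the clusters $C'$ of $H-[K]$, for $K\ge0$, gives
$$\mathbb E\sum_{C'}b(C')^3\lesssim\frac{\log^3(K+2)}{\sqrt{K+1}},\qquad\mathbb E\sum_{C'}b(C')^4\lesssim\frac{\log^6(K+2)}{K+1}.\tag{4.1}$$

**Lemma 7.** On every finite set of vertices, the partition induced by $H$ converges in law to that induced by $\mathcal G$.

*Proof.* Let $U_R=[R]\cup\{v\ge N^2/R\}$, and call the vertices of the second set *connectors*.

First consider paths inside $U_R$. Whp there is no edge within $[R]$. The restriction of $P$ to connectors has norm $O_R(N^{1-2\alpha})$, and the rows of $P$ are bounded in $\ell^2$. So whp no path in $U_R$ between vertices of $[R]$ uses two consecutive connectors.

Connectors choose their neighbours in $[R]$ independently, with edge probabilities $O(1/N)$. Hence whp none has three such neighbours. The numbers of connectors with neighbour set $\{i,j\}$ converge to independent Poisson variables with means $\int_{1/R}^\infty\kappa(iy)\kappa(jy)\,dy$. The resulting graphs on $[R]$ can be coupled to increase to $\mathcal G$ as $R\to\infty$.

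Now consider paths that leave $U_R$. Let $\mathsf e(i,v)$ be the total $Q$-weight of walks from $i$ stopped on first leaving $U_R$, at $v$. Then $\sum_v\mathsf e(i,v)\,gb(v)\le gb(i)$. For $R$ large and $v\notin U_R$, Lemma 5 gives $gb(v)\gtrsim\sqrt{\log R}\,\chi(v)$. So for $i,j\le R$,
$$\mathbb P(\text{some path of }H\text{ from }i\text{ to }j\text{ leaves }U_R)\le\sum_v\mathsf e(i,v)g(v,j)\lesssim(\log R)^{-1/2}.\tag{4.2}$$
Let $R\to\infty$. ∎

**Lemma 8.** For fixed $i$ and $r\ge1$,
$$\limsup_{n\to\infty}\mathbb E\big|b(C_n(i))-Z_r(C_n(i))\big|\lesssim_ir^{-1/2}.$$

*Proof.* Write $C=C_n(i)$, and note that $g(i,\cdot)\lesssim_i\chi\le h$. We first show that for any vector $\varphi$,
$$\mathbb E\big|((I-Q)\varphi)(C)\big|\lesssim_i\Big(\sum_vh(v)\varphi(v)^2\Big)^{1/2}+\sum_vh(v)^2|\varphi(v)|.\tag{4.3}$$

Explore $C$ one vertex at a time. When $u$ is processed, reveal its edges to the undiscovered vertices $v$. The sum of the terms $\varphi(v)(\mathbf 1\{uv\in H\}-Q_{uv})$ is a martingale, whose final second moment is at most $\sum_v\varphi(v)^2\mathbb P(v\in C)$. Its final value differs from $((I-Q)\varphi)(C)$ by at most $|\varphi(i)|+\sum_{u,v\in C}Q_{uv}|\varphi(v)|$. By the three-point bound and Lemma 4, the last sum has mean at most
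$$\sum_{w,v}g(i,w)\,g(w,v)\,(gQ)(w,v)\,|\varphi(v)|\lesssim_i\sum_vh(v)^2|\varphi(v)|.$$
This proves (4.3).

Let $\Theta(y)=(y_+^2-(y-r)_+^2)/(2r)$ and $J(y)=\frac{\sigma^2}{2r}\mathbf 1_{[0,r]}(y)$. Take
$$\varphi(v)=\psi(v)+v^{-1/2}\big[\Theta(y_v)-(y_v)_++J(y_v)\mathbf 1\{x_v>0\}\big].$$
We have $|\varphi|\lesssim h$, and $\varphi(v)\to v^{-1/2}\Theta(\log v)\le v^{-1/2}(\log v)^2/(2r)$ for fixed $v$. So the right side of (4.3) has limit superior $O(1/r)$.

It remains to compute $(I-Q)\varphi=\beta\langle\beta,\varphi\rangle+(I-P)\varphi$. The first term is $(1+O(r/D))b$.

The bracket in the definition of $\varphi$ equals $-r/2$ when $y_v>r$. So (3.3) and (3.6) give
$$|(I-P)\varphi(v)|\lesssim_r\nu(v)+D^{-2}v^{-1/2}\mathbf 1\{y_v\ge0\}.$$
The last term has $\|\cdot\|_*$-norm $O(D^{-1/2})$. By dominated convergence, only bounded values of $y=y_v$ therefore matter.

For such $y$, $\sqrt v\,\varphi(v)$ is $\Theta(y)+o(1)$ at the lower end and $\Theta(y)+J(y)+o(1)$ at the upper end. Both $\mathbb E\Theta(y\pm\xi)-\Theta(y)$ and $\mathbb EJ(y\pm\xi)$ equal $J(y)$ up to
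$$O\big(r^{-1}(e^{-\gamma|y|}+e^{-\gamma|y-r|})\big).$$
As $n\to\infty$, the error in (3.3) obeys the same bound. The matrix $P$ exchanges the two ends. So, up to these errors, $\sqrt v\,(I-P)\varphi(v)$ is $-2J(y)$ at the lower end and $0$ at the upper end. Thus
$$(I-Q)\varphi(v)=(1+o(1))b(v)-\frac{\sigma^2}rv^{-1/2}\mathbf 1\{v\le e^r\}+a(v),\qquad\limsup_n\|a\|_*\lesssim r^{-1/2}.$$
Since $\mathbb E|a(C)|\lesssim_i\|a\|_*$ and $\mathbb Eb(C)\lesssim1$, the lemma follows from (4.3). ∎

By Lemmas 7 and 8, $\mathbb E|Z_r(C(i))-Z_{r'}(C(i))|\lesssim_ir^{-1/2}+r'^{-1/2}$. So $Z(C(i))$ exists in $L^1$, and the masses $b(C_n(i))$ converge in law to $Z(C(i))$, jointly with the partition. By Fatou's lemma, the bounds (4.1) hold for the masses $Z$ of the clusters of $\mathcal G$ avoiding $[K]$. In particular $\sum Z(C)^3<\infty$.

**Lemma 9.** The limit $\Xi$ exists in $L^2$. There is a constant $t_*$, independent of $t$, such that $S=\sum_Cb(C)^2$ satisfies
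$$S-A\to\sigma^2(t+t_*)+\Xi$$
in law, jointly with the partition and the masses.

*Proof. The mean.* Let $f(v)=\mathbb Eb(C_n(v))$, so that $\mathbb ES=\langle b,f\rangle$. Write $Q_v(C)=\sum_{u\in C}Q_{vu}$, and let $C'$ range over the clusters of $H-v$. Then
$$f(v)=b(v)+\mathbb E\sum_{C'}b(C')\Big(1-\prod_{u\in C'}(1-Q_{vu})\Big),\qquad Qf(v)=\mathbb E\sum_Cb(C)Q_v(C).$$
By BK, two vertices $u,u'$ are connected in $H$ but not in $H-v$ with probability at most $g(u,v)g(v,u')$. With (3.7), this gives
$$0\le(b+Qf-f)(v)\le gb(v)\,(gQ)(v,v)+\tfrac12\sum_wgb(w)\,(gQ)(w,v)^2\lesssim h(v)^2.$$
By (4.1) the masses are uniformly integrable. So $f(j)\to\mathbb EZ(C(j))$, a limit that does not depend on $t$. Lemma 6 gives $f=\psi+O(\chi)$ and $\mathbb ES-A\to\sigma^2(t+t_*)$.

*The fluctuations.* Let $\Sigma_K^n$ be the part of $S$ coming from clusters that meet $[K]$. Then $S-\Sigma^n_K=S'-S''$, where $S'$ sums $b(C')^2$ over all clusters of $H-[K]$, and $S''$ sums it over those adjacent to $[K]$.

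Each of $S'$ and $S''$ is a sum over pairs $u,v$ of $b(u)b(v)$ times the indicator of an increasing event. Events belonging to different clusters $C'$ occur disjointly. By BK, both variances are at most $\mathbb E\sum_{C'}b(C')^4$. So $\operatorname{Var}(S-\Sigma_K^n)\to0$ as $K\to\infty$, uniformly in $n$.

For fixed $K$, $\Sigma_K^n\to\Sigma_K$ in law, and the means converge. Hence $\Sigma_K-\mathbb E\Sigma_K$ is Cauchy in $L^2$, and $S-\mathbb ES\to\Xi$ jointly with the masses. ∎

**Proof of Theorem 1(i).** It remains to prove divergence and positivity.

Take $a(j)=j^{-1/2}\mathbf 1\{K/2<j\le K\}$, with $K$ large and then $n$ large. Then
$$\mathbb E\sum_Ca(C)b(C)=\langle a,f\rangle\gtrsim\log K,\qquad\mathbb E\sum_Ca(C)^2\le\langle a,ga\rangle\lesssim\log K.$$
Cauchy–Schwarz gives $\mathbb E\Sigma_K\gtrsim\log K$. As $\Sigma_K$ increases and $\Sigma_K-\mathbb E\Sigma_K$ converges, $\sum Z(C)^2=\infty$ a.s.

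Since $\alpha<1$, (4.1) gives $\sum_CZ(C)^4(\min C)^\alpha<\infty$. Cauchy–Schwarz then forces $\sum_{C:Z(C)>0}(\min C)^{-\alpha}=\infty$.

Extend $Z$ monotonically to all sets by $Z(B)=\liminf_jZ_{j^4}(B)$, which a.s. agrees with $Z$ on clusters. For each $i$, the clusters of $\mathcal G-i$ with positive mass have infinite total weight. As $\Lambda(i,j)\gtrsim_ij^{-\alpha}$, vertex $i$ is a.s. adjacent to one of them. Thus $Z(C(i))>0$. ∎

## 5. In and below the window

**Proof of Proposition 3(b).** Write
$$Y_n(s)=(S-A)s+\sum_Cb(C)\big(\mathbf 1\{E_C\le s\}-b(C)s\big).$$
By (2.4) and (4.1), the contribution of clusters avoiding $[K]$ tends to $0$ as $K\to\infty$, locally uniformly in probability and uniformly in $n$. The same holds for $Y=Y^{t+t_*}$, which is therefore a well-defined càdlàg process without negative jumps. By Lemma 9, the finitely many remaining terms converge together with their jump times.

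So, for any finite set of clusters, the two sides of (1.1) converge jointly in law. The partition converges to $\Pi_{t+t_*}$ provided that the two sides are a.s. unequal in the limit.

To check this, condition on $\mathcal G$. We have $\mathbb EY(s)/s\to-\infty$ and $\operatorname{Var}Y(s)\le s\sum Z(C)^3$, so $\inf Y=-\infty$. Let $\varsigma<\infty$ be the first time after $E_C$ at which $Y$ or its left limit returns to the level $\inf_{[0,E_C]}Y$. Almost surely $\varsigma\ne E_{C'}$ for every $C'$, because $E_{C'}$ has a density and is independent of the process with that jump suppressed. So $Y(\varsigma)$ equals this level.

Replace each indicator $\mathbf 1\{E_{C'}\le s\}$ by a Poisson process of rate $Z(C')$ whose first point is $E_{C'}$. This gives a Lévy process whose increments dominate those of $Y$. It has unbounded variation, since $\sum Z(C')^2=\infty$. By Rogozin's theorem, such a process enters $(-\infty,0)$ immediately (see [4]). By the strong Markov property, $Y$ drops strictly below $Y(\varsigma)$ immediately after $\varsigma$. Thus (1.1) holds if $E_{C'}<\varsigma$, and the strict reverse inequality holds if $E_{C'}>\varsigma$.

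Next we prove (2.2). Let $\mathcal F$ be the family of clusters avoiding $[K]$. Then $\operatorname{gap}(\mathcal F)=A-S+\Sigma_K^n$, which exceeds $1$ with probability close to one when $K$ and then $n$ are large.

Put $\Omega_1=\sum_CW_R(C)b(C)$ and $\Omega_2=\sum_CW_R(C)^2$. By (3.7) and $\alpha>\frac12$, their means tend to $0$ as $R\to\infty$, uniformly in $n$. Given $H$ with $\operatorname{gap}(\mathcal F)\ge1$, the bound (2.3) shows the following.

- The sum of $W_R(\mathcal K)^2$ over components avoiding $[K]$ has mean at most $\Omega_2+\Omega_1^2$.
- The sum of $W_R(\mathcal K)$ over components meeting $[K]$ has mean at most $K\sqrt{\Omega_2}+\Omega_1\sum_{i\le K}b(C_n(i))$.

This proves (2.2). Passing to the limit shows that $\sup_BW_R(B)\to0$ a.s. over the blocks $B$ of $\Pi_{t+t_*}$. So their weights are finite and can be ranked. Restricting components to $[R]$ changes the ranked weights by at most $\max W_R$ in $\ell^\infty$, and the convergence follows. ∎

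**Proof of Proposition 3(a).** The bound (2.2) follows from case (b) by monotonicity. The first part of the proof of Lemma 7 applies to $G$, with Poisson means multiplied by $\vartheta^2$. It remains to rule out further connections.

If $\vartheta<1$, then $G$ can be coupled inside the graph $H$ for $t=0$, built with a sufficiently small $c_0$. Then (4.2) applies.

If $\vartheta=1$, then $G$ can eventually be coupled inside the reference graph with any fixed parameter $t$. In that graph, (2.3) bounds the probability that $i$ and $j$ lie in one component but in different clusters by
$$\mathbb E\min\big(1,\ b(C_n(i))b(C_n(j))/(A-S)_+\big).$$
By Lemma 9, this tends to $0$ as $n\to\infty$ and then $t\to-\infty$. So the partition of $G$ lies between two partitions that both approach that of $\mathcal G$. ∎

## 6. Above the window

**Lemma 10.** There are constants $c_1\in\mathbb R$ and $I_0\in(0,\infty)$ with the following property. If $\varepsilon\to0$, $T\to\infty$, $t_n-\log T\to t'\in\mathbb R$ and $s\sim\sqrt T$, then in probability
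$$Y_n(s)/s\to\sigma^2t'+c_1,\qquad W(M_s)/T^{1-\alpha}\to I_0.$$
Moreover, $\limsup_n\mathbb EW_R(M_s)/T^{1-\alpha}\to0$ as $R\to\infty$.

*Proof. Step 1: removing the largest hubs.* Let $r=\min(D,\log T)^{1/3}$ and $T'=\lceil Te^{-r}\rceil$. Then $T'$ also satisfies (3.1). Write $V',g',h',\psi',\chi',\nu'$ for the objects built from $T'$. The normalizations of $b$ for $T$ and $T'$ differ by a factor $1+o(1)$.

Let $\mathcal B$ be the union of the clusters meeting $[T'-1]$. For $v\in V'$,
$$\mathbb P(v\in\mathcal B)\le g'Q\mathbf 1_{[T'-1]}(v)\lesssim\sqrt{T'}\,g'\nu'(v).$$
We have $b([T'-1])\lesssim DT'/\sqrt N\lesssim\sqrt{T'}$ and $\langle g'b,\nu'\rangle\lesssim\langle\psi'+\chi',\nu'\rangle\lesssim1$. Also $g'\nu'\lesssim h'$. Hence
$$\mathbb Eb(\mathcal B)\lesssim\sqrt{T'}=o(\sqrt T),\qquad\mathbb EW(\mathcal B)\lesssim T'^{1-\alpha}=o(T^{1-\alpha}).\tag{6.1}$$
Define $M'$ as $M_s$, but in $H[V']$. Since $M'\subset M_s\subset M'\cup\mathcal B$, it suffices to study $M'$.

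*Step 2: concentration.* Let $\rho(v)=\mathbb P(v\in M')$. A vertex of $M'\cap V$ is connected within $V$ to a vertex whose clock has rung, or to a neighbour of $V^c$. So on $V$, both $\rho$ and $sb+Q\rho$ are at most
$$g(sb+Q\mathbf 1_{V^c})\lesssim\sqrt T\,h.\tag{6.2}$$
Using $\rho\le1$ below $T$, we get $\sum_{w\in V'}\rho(w)h'(w)^2\lesssim r^3$.

Regard rung clocks as edges to an extra vertex. If $u,v\in M'$, then either they reach this vertex disjointly, or there is a $w$ with disjoint paths to $u$, to $v$ and to the extra vertex. By BK, for $a\ge0$,
$$\operatorname{Var}a(M')\le\sum_w\rho(w)\,(g'a)(w)^2.\tag{6.3}$$
Since $g'b\lesssim h'$ and $g'W\lesssim h'$, the variances of $b(M')$ and $W(M')$ are $O(r^3)=O(\log T)$, which is negligible.

*Step 3: an equation for $\rho$.* For $v\in V'$, define $M^v$ as $M'$ but with $v$ deleted, and let $U=\sum_{u\in M^v}Q_{vu}$. Then
$$1-\rho(v)=e^{-sb(v)}\,\mathbb E\prod_{u\in M^v}(1-Q_{vu}).$$
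The product differs from $e^{-U}$ by at most $\sum_{u\in V'}Q_{vu}^2\lesssim h'(v)^2$. A vertex of $M'\setminus M^v$ is connected to $v$, so $0\le Q\rho(v)-\mathbb EU\lesssim h'(v)^2$. The proof of (6.3) gives $\operatorname{Var}U\lesssim r^3h'(v)^2$. Therefore
$$\rho(v)=1-\exp\big(-sb(v)-Q\rho(v)\big)+O(r^3h'(v)^2).\tag{6.4}$$
By (6.2), (6.4) and $h'\lesssim rh$ on $V$, the vector $f=\rho/s$ satisfies the bounds required in Lemma 6. In particular $f=\psi+O(\chi)$ on $V$.

*Step 4: the limit.* Along a subsequence, $u\mapsto\rho(\lceil uT\rceil)$ converges weak-* in $L^\infty(0,\infty)$ to some $\varrho$. With (6.2), this is enough for $Qf$, and hence $f$, to converge at the upper end. The reflection rule and (6.4) then show that $\rho(\lceil uT\rceil)$ converges pointwise to a version of $\varrho$ satisfying
$$\varrho(u)=1-\exp\Big(-\int_0^\infty\Lambda(u,v)\varrho(v)\,dv\Big),\qquad\varrho(u)\sim\frac{\log u}{\sqrt u}\quad(u\to\infty).\tag{6.5}$$

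The solution of (6.5) with values in $[0,1]$ is unique. Every such solution is continuous and positive, and $\varrho(0+)=1$ because $\int\kappa=\infty$. So the ratio of two solutions tends to $1$ at $0$ and at $\infty$. If $c=\sup\varrho_1/\varrho_2>1$, the supremum is attained. But strict concavity gives $\varrho_1\le1-e^{-c\Lambda\varrho_2}<c\varrho_2$ everywhere, a contradiction.

Thus $f$ converges at the lower end along the full sequence, to a limit independent of $t'$. Since $\mathbb Eb(M')=s\langle b,f\rangle$, Lemma 6 gives the first claim. The others follow from (6.2) and dominated convergence, with $I_0=\int_0^\infty u^{-\alpha}\varrho(u)\,du$. ∎

**Proof of Proposition 3(c).** Take $T=\lfloor e^{t_n}\rfloor$. For $z>0$, apply Lemma 10 with $\lfloor z^2T\rfloor$ in place of $T$. This changes the normalization of $b$, and hence the time and space scales of $Y_n$, by factors $1+o(1)$. So, in probability,
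$$\frac{Y_n(z\sqrt T)}{\sqrt T}\to\Upsilon(z):=z(c_1-2\sigma^2\log z),\qquad\frac{W(M_{z\sqrt T})}{T^{1-\alpha}}\to z^{2-2\alpha}I_0.\tag{6.6}$$
The function $\Upsilon$ is positive before $z_*=e^{c_1/(2\sigma^2)}$ and negative after it, and $\Upsilon'(z_*)=-2\sigma^2$.

The function $\bar Y(s)=\mathbb E[Y_n(s)\mid H]=\sum_Cb(C)(1-e^{-sb(C)})-As$ is concave and vanishes at $0$. By (3.7) in $H[V']$, the sums of $b(C)^3$, $W(C)b(C)$ and $W(C)^2$ over clusters outside $\mathcal B$ have bounded means. With (2.4) and (6.1), this gives
$$\sup_{s\le z\sqrt T}|Y_n(s)-\bar Y(s)|=o_{\mathbb P}(\sqrt T).$$
Concavity now has three consequences:

- the first limit in (6.6) is locally uniform in $z>0$;
- $\bar Y'(z\sqrt T)\to\Upsilon'(z)$ in probability;
- $\inf_{[0,z\sqrt T]}Y_n=o_{\mathbb P}(\sqrt T)$ for $z<z_*$.

So for small $\delta>0$, whp one busy period covers $[\delta\sqrt T,(z_*-\delta)\sqrt T]$ and ends before $(z_*+\delta)\sqrt T$. By (6.6), and since $\delta$ is arbitrary, its component has weight $(\zeta_0+o_{\mathbb P}(1))T^{1-\alpha}$, where $\zeta_0=z_*^{2-2\alpha}I_0$. The earlier components have total weight $o_{\mathbb P}(T^{1-\alpha})$.

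Let $\mathcal F$ be the family of clusters that have not arrived when this busy period ends. Conditionally, they are still joined independently with probabilities $1-e^{-b(C)b(C')/A}$.

Put $s=(z_*-\delta)\sqrt T$. Given $H$, the sum $\sum_Cb(C)^2\mathbf 1\{E_C>s\}$ has mean $A+\bar Y'(s)$ and variance at most
$$\sum_Cb(C)^4e^{-sb(C)}\lesssim s^{-3}b(\mathcal B)+s^{-1}\sum_{C\not\subset\mathcal B}b(C)^3=o_{\mathbb P}(1).$$
Hence $\operatorname{gap}(\mathcal F)\ge\sigma^2$ whp when $\delta$ is small. By (2.3), the sum of $W(\mathcal K\setminus\mathcal B)^2$ over the later components is $O_{\mathbb P}(1)$. So each of them has weight at most $W(\mathcal B)+O_{\mathbb P}(1)=o_{\mathbb P}(T^{1-\alpha})$. Finally, (2.2) follows from the last claim of Lemma 10. ∎

**Proof of Theorem 1(ii).** Finiteness was shown in Section 5. The variable $X_1(t)$ has unbounded support, because each $[K]$ is connected in $\mathcal G$ with positive probability.

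Increasing $t$ adds a positive drift to $Y^t$. This preserves (1.1) and extends every excursion strictly beyond its former end. The clock times are dense because $\sum Z(C)=\infty$, so every block grows strictly.

The limits as $t\to\pm\infty$ follow from Proposition 3 by letting $t_n\to\pm\infty$ sufficiently slowly. ∎

## 7. From the reference graph to the four models

**Lemma 11.** There is $\delta>0$ such that each of the four percolated graphs $G_p$ can be coupled to satisfy $G^-\subset G_p\subset G^+$ whp. Here $G^\pm$ are reference graphs with the same $N$ and with parameters $\theta(1\pm n^{-\delta})$. The vertex set of $G^+$ is $[n]$, and that of $G^-$ is $[n']$ with $n'=\lceil n^{2-\tau/2}\rceil\gg N^2$.

*Proof.* For the rank-one models this is immediate. For the uniform model we use a three-edge switching, as in Gao and Ohapkin [11]. The exponent $\delta>0$ may decrease from line to line.

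The neighbours of any vertex have total degree at most
$$\sum_{i\le d_1}w_i\lesssim n^{1-(1-\alpha)^2}.$$
This bound also verifies the Erdős–Gallai condition, so the model exists for large $n$.

Write $G_p$ as the intersection of the uniform graph with an independent set $\mathcal S$ that contains each pair with probability $p$. By Bernstein's inequality, the following hold whp.

1. The $\mathcal S$-neighbours of every vertex have total degree at most $n^{1-\delta}$.
2. The degree of each $v\le n'$ in $G_p$ is at most $n^{-\delta}d_v$, and the total degree of $G_p$ is at most $n^{-\delta}\ell_n$.

Condition on a set $\mathcal S$ satisfying 1, and reveal its pairs one at a time. At each step, the unrevealed part is uniform among simple graphs that have the residual degrees $d'_v\le d_v$ and avoid the revealed pairs. Put $\ell'=\sum d'_v$, and suppose that the edges found so far obey the bounds in 2.

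Let $uv$ be the next pair. A switching removes edges $uv,ii',jj'$ and inserts $ui,vj,i'j'$. We require these to be six distinct pairs, and the result to be simple and to avoid the revealed pairs.

*Forward count.* From a graph containing $uv$, choose the directed edges $ii'$ and $jj'$ in turn. A choice can fail only if one of its endpoints equals, is adjacent to, or is $\mathcal S$-adjacent to a vertex already chosen. So there are $\ell'^2(1+O(n^{-\delta}))$ switchings.

*Reverse count.* From a graph not containing $uv$, choose any neighbour $i$ of $u$ and any neighbour $j$ of $v$, with $i=j$ allowed. Then choose the directed edge $i'j'$, for which again only $O(n^{1-\delta})$ choices fail. This gives $d'_ud'_v\ell'(1+O(n^{-\delta}))$ reverse switchings.

By double counting, the conditional probability of $uv$ is
$$(1+O(n^{-\delta}))\frac{d'_ud'_v}{\ell'+d'_ud'_v}.$$
This is always at most $(1+O(n^{-\delta}))\phi(w_uw_v/\ell_n)$. When $u,v\le n'$, it is also at least $(1-O(n^{-\delta}))\phi(w_uw_v/\ell_n)$. Deciding each pair with an independent uniform variable gives the coupling. ∎

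**Proof of Theorem 2.** Multiplying $\theta$ by $1\pm n^{-\delta}$ preserves case (a), and changes $t_n$ by $o(1)$ in cases (b) and (c). So Proposition 3 applies to $G^-$ and $G^+$ with the same limits.

The bound (2.2) passes from $G^+$ to $G_p$. In (a) and (b), the nested partitions induced by $G^\pm$ on a finite set have the same limit law, so they coincide whp. In (c), the heaviest component of $G^-$ lies whp in that of $G^+$, and their weights differ by $o_{\mathbb P}(T^{1-\alpha})$. Hence Proposition 3 holds for $G_p$.

It remains to pass from weights to sizes. We claim that
$$\max_{\mathcal K}\big|\,|\mathcal K|-pw_1W(\mathcal K)\big|=o_{\mathbb P}(pw_1T^{1-\alpha}).\tag{7.1}$$
Note that $pw_T\ge pw_N\asymp n^{(\tau-2)/2}$.

*Upper bound.* Explore a component from a given vertex, conditioning on the unpercolated graph in the uniform model. The edge trials made at a vertex $u$ have total success probability at most $pw_u$. For fixed $c>0$, the exponential supermartingale gives
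$$c(|\mathcal K|-1)\le(e^c-1)\,pw_1W(\mathcal K)+2\log n$$
with probability at least $1-n^{-2}$. Take a union bound over starting vertices, and then let $c\downarrow0$.

*Lower bound.* Fix $R$. Uniformly in $i\le RT$, the degree of $i$ in $G_p$ has mean $(1+o(1))pw_i$. By Chernoff's bound, whp all these degrees are $(1+o(1))pw_i$. The expected number of two-step paths of $G^+$ with both ends at most $RT$ is
$$O(\|P\mathbf 1_{[RT]}\|_2^2)=O(RT)=o(pw_1T^{1-\alpha}).$$
Inclusion–exclusion on the neighbourhoods of these vertices gives, simultaneously for all components,
$$|\mathcal K|\ge(1-o(1))\,pw_1\big(W(\mathcal K)-W_R(\mathcal K)\big)-o_{\mathbb P}(pw_1T^{1-\alpha}).$$
With (2.2), this proves (7.1).

Parts (a) and (b) follow at once. In case (c),
$$pw_1T^{1-\alpha}\sim\frac{e^{m(1-\alpha)/2}}{\Phi(\frac12)}\sqrt{\ell_n}\,\exp\Big(-(1-\alpha)\frac{\pi\sigma}{\sqrt{8\varepsilon}}\Big),$$
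and $1-\alpha=(\tau-2)/(\tau-1)$. So (c) holds with $\zeta=\zeta_0e^{m(1-\alpha)/2}/\Phi(\frac12)$. ∎
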